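\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}'}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}

\title{A short proof of minimax rate optimality for a test of spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Ghosh introduced a measure $\zeta(P)$ of the spherical asymmetry of a distribution $P$ on $\R^d$, together with a resampling test based on it. Their main result is that the minimax rate of separation in $\zeta$ is $n^{-1}$, and that the test attains it with a constant free of $d$. We give a short proof. The triangle inequality and the variance of a sum show that the p-value of the test has expectation at most $8/(n\zeta(P))$, for every $n$ and $d$. No bound on the resampling cut-off, no theory of $U$-statistics and no concentration inequality is needed. The matching lower bound follows from the Neyman--Pearson lemma and one Gaussian integral. Both bounds are explicit and non-asymptotic. The same representation of the statistic gives the limit theorems behind the Pitman efficiency of the test, without any contiguity argument.
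\end{abstract}

\section{Introduction}

Symmetry often takes the place of a parametric model in multivariate analysis, and invariance under rotations is among its most useful forms. A random vector $X$ in $\R^d$, $d\ge2$, is called spherically symmetric if no orthogonal transformation changes its law. Many tests of this hypothesis are available \citep[see, e.g.,][]{baringhaus,henze}, most of them designed for small $d$. \citet{BG}, henceforth BG, paired each observation with a randomly rotated copy, measured the difference between the two samples by a maximum mean discrepancy \citep[MMD;][]{gretton}, and calibrated the test by swapping within pairs. Their central result (Theorems 3.2 and 3.3 there) is that this test is minimax rate optimal. For the upper bound, they control the resampling cut-off, expand the variance of a $U$-statistic, estimate its first projection by a Fourier argument, and apply Chebyshev's inequality. For the lower bound, they use a mixture expansion, a Kullback--Leibler estimate and Pinsker's inequality.

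Several methods are known for proving such power bounds. \citet{hoeffding52} bounded randomization cut-offs by Markov's inequality. \citet{KBW} developed a general method based on two moments of the observed and the permuted statistics; see \citet{DDM} for refinements. For the two-sample problem, \citet{KS} and \citet{MS} obtained the optimal separation rate in MMD from concentration inequalities; \citet{schrab} surveys this area. These arguments require a bound on a resampling quantile, followed by a separate deviation bound for the statistic. Two other works are closer to ours. \citet{BKS} avoided the quantile by applying Markov's inequality to the p-value, so that only one resampled statistic has to be considered. However, they then need the variances of the observed and the permuted $U$-statistics. \citet{dobriban} also reduced the problem to one random transformation, and used the subadditivity of the statistic. However, his consistency theorem concerns a deterministic signal added to invariant noise, and the noise in our problem need not be invariant under the alternative.

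We combine these last two ideas, and find that neither the variance calculations nor the invariance of the noise is needed. The test of BG compares the length of a sum $S=\sum V_i$ of i.i.d.\ vectors with the length of $S_\eps=\sum\eps_iV_i$, where the $\eps_i$ are random signs and $\mu=\E V_1$ has squared length $\zeta(P)$. If $S_\eps$ is at least as long as $S$, then
\[
n\|\mu\|\le\|S-n\mu\|+\|S_\eps\|.
\]
Both terms on the right are lengths of centred sums, so they are of order $\sqrt n$. This is the whole argument for the upper bound. The article is organized as follows.

\begin{itemize}
\item In Section 2, we recall the test, write it in the above form (Lemma \ref{lem:rep}) and check its level (Lemma \ref{lem:level}).
\item In Section 3.1, we obtain the two halves of the main theorem (Theorems \ref{thm:lower} and \ref{thm:upper}) and deduce consistency against contamination and high dimensional alternatives. As in BG, the constant in the lower bound depends on $d$. Proposition \ref{prop:dim} shows that this cannot be avoided.
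\item In Section 3.2, we recover the local limit theorems of BG (Theorem \ref{thm:local}). This part is not needed for the main theorem.
\end{itemize}

The proofs are collected in the Appendix, and no result of BG is used in them. The main theorem needs only Appendix A and the first two proofs of Appendix B.

\section{The methodology}

We write $|\cdot|$ for the Euclidean norm. Let $X\sim P$, let $U$ be uniform on the unit sphere and independent of $X$, and put $X'=|X|U$. Let $\varphi_1$ and $\varphi_2$ be the characteristic functions of $X$ and $X'$, and let $W=\mathcal N_d(0,d^{-1}I_d)$. The measure of asymmetry is
\[
\zeta(P)=\int|\varphi_1(t)-\varphi_2(t)|^2\,\mathrm dW(t).
\]
Since characteristic functions are continuous, $\zeta(P)=0$ if and only if $X\stackrel D=X'$. This is equivalent to the spherical symmetry of $P$ \citep[see][Chapter 2]{FKN}, which is our null hypothesis $H_0$.

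\subsection{The estimator of $\zeta(P)$}

Let $\D=\{(X_i,X_i')\}_{i\le n}$ consist of $n\ge2$ independent copies of $(X,X')$. Put $K(x,y)=\exp\{-|x-y|^2/(2d)\}$ and
\[
g\big((x,x'),(y,y')\big)=K(x,y)+K(x',y')-K(x,y')-K(x',y).
\]
The statistic analysed in BG is the $U$-statistic with this symmetrized kernel,
\[
\hat\zeta_n=\frac1{n(n-1)}\sum_{i\ne j}g\big((X_i,X_i'),(X_j,X_j')\big).
\]
For $\eps\in\{-1,1\}^n$, let $\hat\zeta_n(\eps)$ be its value after $X_i$ and $X_i'$ are interchanged for every $i$ with $\eps_i=-1$.

Let $\Hs$ be the complex space $L^2(W)$, regarded as a separable real Hilbert space with inner product $\langle f,h\rangle=\mathrm{Re}\int f\bar h\,\mathrm dW$ and norm $\|\cdot\|$. Define $v(x,x')\in\Hs$ to be the function $t\mapsto e^{\mathrm it^\top x}-e^{\mathrm it^\top x'}$, and set
\[
V_i=v(X_i,X_i'),\qquad \mu_P=\E V_1,\qquad S=\sum_{i=1}^nV_i,\qquad S_\eps=\sum_{i=1}^n\eps_iV_i.
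\]
The next lemma is the usual feature representation of the MMD \citep{gretton}. The fact that swaps act as sign changes is also known \citep{mmdagg}.

\begin{lemma}\label{lem:rep}
We have $\|V_i\|^2\le2$, $\|\mu_P\|^2=\zeta(P)$ and
\begin{equation}\label{eq:rep}
n(n-1)\,\hat\zeta_n(\eps)=\sum_{i\ne j}\eps_i\eps_j\langle V_i,V_j\rangle=\|S_\eps\|^2-\sum_{i=1}^n\|V_i\|^2 .
\end{equation}
\end{lemma}

\subsection{The resampling test}

From now on, $\eps$ is uniform on $\{-1,1\}^n$ and independent of $\D$, unless it is said to be fixed. The cut-off $c_{1-\alpha}$ is the smallest $t$ with $\P\{\hat\zeta_n(\eps)\le t\mid\D\}\ge1-\alpha$, and the test rejects $H_0$ when $\hat\zeta_n>c_{1-\alpha}$. Equivalently, it rejects when $p_n\le\alpha$, where
\begin{equation}\label{eq:p}
p_n=\P\{\hat\zeta_n(\eps)\ge\hat\zeta_n\mid\D\}=\P\{\|S_\eps\|\ge\|S\|\mid\D\}.
\end{equation}
The second equality holds because the last sum in \eqref{eq:rep} does not involve $\eps$. BG also consider the rule $p_n<\alpha$, and our minimax bounds cover both rules. The level is controlled by the classical randomization argument.

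\begin{lemma}\label{lem:level}
Under $H_0$, $\P\{p_n\le\alpha\}\le\alpha$ for all $n\ge2$, $d\ge2$ and $\alpha\in(0,1)$.
\end{lemma}

\section{Power properties of the test}

We first treat the minimax problem, and then turn to local alternatives.

\subsection{Minimax rate optimality and behaviour in high dimensions}

Let $\mathcal F(r)$ be the class of distributions on $\R^d$ with $\zeta(P)>r$, and define the minimax type II error
\[
R_n(r)=\inf_\phi\sup_{P\in\mathcal F(r)}\P_P\{\phi=0\},
\]
where $\phi$ ranges over all, possibly randomized, level $\alpha$ tests of $H_0$ based on $X_1,\dots,X_n$. Fix $0<\beta<1-\alpha$. The main theorem of BG has two parts. If $c$ is small enough, then $R_n(c/n)\ge\beta$ for all $n$. If $c$ exceeds a constant that does not depend on $d$, then the maximum type II error of their test over $\mathcal F(c/n)$ is asymptotically at most $\beta$. We begin with the first part. Here $\Phi$ is the standard normal distribution function.

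\begin{thm}\label{thm:lower}
Let $a=\Phi^{-1}(1-\alpha)-\Phi^{-1}(\beta)>0$ and $c_0=\{1-e^{-2a^2/(d+2)}\}/(2e)$. Then $R_n(c/n)\ge\beta$ for all $n\ge1$ and all $0<c<c_0$.
\end{thm}

The second part holds for every sample size, and not only in the limit.

\begin{thm}\label{thm:upper}
For all $n\ge2$, $d\ge2$ and all $P$ with $\zeta(P)>0$,
\begin{equation}\label{eq:main}
\E\,p_n\le\frac8{n\zeta(P)},\qquad\text{and hence}\qquad
\P\{\hat\zeta_n\le c_{1-\alpha}\}\le\P\{p_n\ge\alpha\}\le\frac8{\alpha n\zeta(P)}.
\end{equation}
In particular, the type II error is at most $\beta$ throughout $\mathcal F(c/n)$ whenever $c\ge C_0=8/(\alpha\beta)$.
\end{thm}

Together with Lemma \ref{lem:level}, these theorems show that the minimax rate of separation is $n^{-1}$ and that the test attains it. The consistency results of BG (Theorems 2.5, 3.1 and 3.4 there) are immediate consequences.

\begin{cor}\label{cor}
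The power tends to one along any sequence of distributions $P_n$, in any dimensions, with $n\zeta(P_n)\to\infty$. For $P_n=(1-\delta_n)F+\delta_nG$ with $\zeta(F)>0$ and $n(1-\delta_n)^2\to\infty$, it tends to one uniformly over all spherically symmetric $G$.
\end{cor}

\begin{rem}
The Monte Carlo test needs no separate analysis. It uses the p-value $p_{n,B}=(N+1)/(B+1)$, where $N$ counts how many of $B$ independent sign vectors give $\hat\zeta_n(\eps)\ge\hat\zeta_n$, and it has level $\alpha$ \citep{HG}. Since $\E N=B\,\E p_n$, Markov's inequality gives, as soon as $\alpha(B+1)>1$,
\[
\P\{p_{n,B}\ge\alpha\}\le\frac{B}{\alpha(B+1)-1}\cdot\frac8{n\zeta(P)}.
\]
\end{rem}

\begin{rem}\label{rem:log}
We have not optimized $C_0$. One more step gives the logarithmic dependence on $\alpha$ and $\beta$ known in the two-sample problem \citep{KS}. The proof of Theorem \ref{thm:upper} shows that $Y=\|S-n\mu_P\|+\|S_\eps\|$ satisfies $\E p_n\le\P\{Y\ge n\sqrt{\zeta(P)}\}$ and $\E Y\le\sqrt{8n}$. Changing one pair $(\eps_i,V_i)$ changes $Y$ by at most $b=4\sqrt2$. The inequality $\P\{Y\ge\E Y+t\}\le e^{-2t^2/(nb^2)}$ of \citet{mcdiarmid} therefore gives $\E p_n\le\exp\{-(\sqrt{n\zeta(P)}-\sqrt8)^2/16\}$ when $n\zeta(P)\ge8$. So one may also take $C_0=\{\sqrt8+4\sqrt{\log(1/(\alpha\beta))}\}^2$.
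\end{rem}

BG assert independence of $d$ only for $C_0$. Their $c_0$ is computed from a chosen pair of $d$-variate densities, and so it depends on $d$, as ours does. The following complement, which is not used elsewhere, shows that no version of Theorem \ref{thm:lower} can be free of this dependence.

\begin{prop}\label{prop:dim}
In the setting of Theorem \ref{thm:upper}, $\E p_n\le24\sqrt{\zeta(P)+1/d}\,/(n\zeta(P))$. Hence, for every $c>0$,
\[
R_n(c/n)\le\frac{24}\alpha\Big(\frac1{\sqrt{cn}}+\frac1{c\sqrt d}\Big),
\]
which tends to zero as $n$ and $d$ both tend to infinity.
\end{prop}

\subsection{Pitman efficiency}

Now fix $d$, a spherically symmetric $G$ and an arbitrary $F$. Consider
\[
P_n=(1-\eta_n)G+\eta_nF,\qquad\sqrt n\,\eta_n\to b\in[0,\infty).
\]
For a distribution $Q$, define the operator $\Sigma_Qh=\E_Q\{\langle V_1,h\rangle V_1\}$ on $\Hs$. Its trace is $\E_Q\|V_1\|^2\le2$. Let $\Gamma_Q$ be a centred Gaussian element of $\Hs$ with covariance $\Sigma_Q$. Let $\lambda_k$ and $\psi_k$ be the non-zero eigenvalues and the orthonormal eigenfunctions of the integral operator with kernel $g$, taken with respect to the law of $(X,X')$ under $G$. Finally, let $Z_1,Z_2,\dots$ be independent standard normal variables.

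\begin{thm}\label{thm:local}
(a) Under $P_n$, $n\hat\zeta_n\stackrel D\to\|\Gamma_G+b\mu_F\|^2-\tr\Sigma_G$. If $F$ is absolutely continuous with respect to $G$, this limit has the law of
\[
\sum_k\lambda_k\big\{\big(Z_k+b\,\E_F\psi_k(X,X')\big)^2-1\big\}.
\]
(b) Under $P_n$, the conditional law of $n\hat\zeta_n(\eps)$ given $\D$ converges weakly, in probability, to the law of $\|\Gamma_G\|^2-\tr\Sigma_G$, that is, of $\sum_k\lambda_k(Z_k^2-1)$. Under a fixed distribution $F$, the same holds with $\Gamma_F$, $\Sigma_F$ and the eigenvalues of $\Sigma_F$.
\end{thm}

This contains Theorems 3.5 and 3.6 of BG, which are proved there for densities with a square integrable likelihood ratio. Treating such statistics as norms in a Hilbert space is an established method \citep[see][]{DSW,FR}, and the use of two independent resamples in (b) is due to \citet{hoeffding52}. In place of Le Cam's lemmas, we couple the contaminated sample with a clean one; see \citet{CR} for a related use of coupling.

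\begin{rem}
Suppose that $G$ is not the point mass at the origin, so that $\Sigma_G\ne0$. Then $\|\Gamma_G+b\mu_F\|^2$ has an independent summand of the form $\lambda_1(Z_1+\text{const})^2$, so its law is continuous and its support is a half-line. Let $q$ be the unique $(1-\alpha)$-quantile of $\|\Gamma_G\|^2$. By (b), $nc_{1-\alpha}\to q-\tr\Sigma_G$ in probability. By (a), the power converges to $\P\{\|\Gamma_G+b\mu_F\|^2>q\}$. This equals $\alpha$ at $b=0$, and it tends to one as $b\to\infty$ if $\zeta(F)>0$.
\end{rem}

\section{Concluding remarks}

The proof of Theorem \ref{thm:upper} uses nothing about the $V_i$ except that they are i.i.d.\ in a Hilbert space with $\E\|V_i\|^2\le2$. Up to the value of the constant, it therefore applies to any bounded positive definite kernel. It also applies when the rotations are replaced by another compact group, with $X'$ the image of $X$ under a uniformly chosen group element. The lower bound, in contrast, uses the particular form of $W$, and Proposition \ref{prop:dim} shows that it is a statement about fixed dimension. We have assumed throughout that the centre of symmetry is known.

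\appendix
\section*{Appendix}

\section{Proofs of the results in Section 2}

\begin{proof}[\bf Proof of Lemma \ref{lem:rep}]
Since $\int e^{\mathrm it^\top(x-y)}\,\mathrm dW(t)=K(x,y)$, we have $\langle v(x,x'),v(y,y')\rangle=g((x,x'),(y,y'))$. In particular, $\|v(x,x')\|^2=2-2K(x,x')\le2$. By Fubini's theorem $\mu_P=\varphi_1-\varphi_2$, so $\|\mu_P\|^2=\zeta(P)$. Interchanging $X_i$ and $X_i'$ turns $V_i$ into $-V_i$, which gives \eqref{eq:rep}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:level}]
Under $H_0$, $(X,X')\stackrel D=(|X|U_0,|X|U)$, where $U_0$ is an independent copy of $U$. This pair is exchangeable, so $V_i\stackrel D=-V_i$. Hence, for each fixed $\eps$, the variable $p(\eps)=2^{-n}\#\{\eps':\|S_{\eps'}\|\ge\|S_\eps\|\}$ has the same law as $p_n$. At most $\alpha2^n$ sign vectors satisfy $p(\eps)\le\alpha$, because all of them are counted in $p(\eps)$ for the one among them with the smallest $\|S_\eps\|$. So $2^n\,\P\{p_n\le\alpha\}=\E\,\#\{\eps:p(\eps)\le\alpha\}\le\alpha2^n$.
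\end{proof}

\section{Proofs of the results in Section 3}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
We use a Gaussian shift, as \citet{TSM} did for the estimation of kernel means. Let $P=\mathcal N_d(\theta,I_d)$ with $|\theta|=a/\sqrt n$. The law $\mathcal N_d(0,I_d)$ satisfies $H_0$. So, by the Neyman--Pearson lemma, every level $\alpha$ test has type II error at least $\Phi(\Phi^{-1}(1-\alpha)-a)=\beta$ at $P$. It remains to check that $\zeta(P)\ge c_0/n$. As $X'\stackrel D=-X'$, the function $\varphi_2$ is real, and therefore
\[
\zeta(P)\ge\int(\mathrm{Im}\,\varphi_1)^2\,\mathrm dW
=\int\frac{1-\cos(2t^\top\theta)}2\,e^{-|t|^2}\,\mathrm dW(t)
=\frac{1-e^{-2|\theta|^2/(d+2)}}{2(1+2/d)^{d/2}}\ge\frac{c_0}n.
\]
The second equality holds because $e^{-|t|^2}\mathrm dW(t)$ is $(1+2/d)^{-d/2}$ times the law $\mathcal N_d(0,(d+2)^{-1}I_d)$. The last step uses $(1+2/d)^{d/2}\le e$ and the concavity bound $1-e^{-x/n}\ge(1-e^{-x})/n$.
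\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
On the event $\|S_\eps\|\ge\|S\|$, the triangle inequality gives
\[
n\sqrt{\zeta(P)}=\|n\mu_P\|\le\|S-n\mu_P\|+\|S_\eps\|.
\]
Each of $S-n\mu_P=\sum(V_i-\mu_P)$ and $S_\eps=\sum\eps_iV_i$ is a sum of $n$ independent centred vectors with second moments at most $\E\|V_1\|^2\le2$. So each has second moment at most $2n$. By \eqref{eq:p} and Markov's inequality,
\[
\E\,p_n=\P\{\|S_\eps\|\ge\|S\|\}\le\frac{2\,\E\|S-n\mu_P\|^2+2\,\E\|S_\eps\|^2}{n^2\zeta(P)}\le\frac8{n\zeta(P)}.
\]
Finally, $\hat\zeta_n\le c_{1-\alpha}$ means that $p_n>\alpha$, and $\P\{p_n\ge\alpha\}\le\E p_n/\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The first claim follows from \eqref{eq:main}. For the second, $\mu_P$ is linear in $P$ and $\mu_G=0$, so $\zeta(P_n)=(1-\delta_n)^2\zeta(F)$ for every spherically symmetric $G$. Now apply \eqref{eq:main} again.
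\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:dim}]
Write $\zeta=\zeta(P)$ and $\kappa^2=\E\langle V_1,V_2\rangle^2$. Thus $\kappa$ is the Hilbert--Schmidt norm of the operator $\Sigma_P$ of Section 3.2.

We first show that $\E p_n\le6\rho$, where $\rho=\kappa/(n\zeta)$, by the two-moment method of \citet{BKS} and \citet{KBW}. We have $\E\hat\zeta_n=\zeta$, and the variance formula of \citet{hoeffding48} gives
\[
\var(\hat\zeta_n)=\binom n2^{-1}\big\{2(n-2)\var\langle V_1,\mu_P\rangle+\var\langle V_1,V_2\rangle\big\}\le\frac{4\kappa\zeta}n+\binom n2^{-1}\kappa^2,
\]
since $\E\langle V_1,\mu_P\rangle^2=\langle\Sigma_P\mu_P,\mu_P\rangle\le\kappa\zeta$. By \eqref{eq:rep}, $\hat\zeta_n(\eps)$ has conditional mean zero given $\D$, and its variance is $\binom n2^{-1}\kappa^2$. Chebyshev's inequality for $\hat\zeta_n-\hat\zeta_n(\eps)$ now gives $\E p_n\le\min(1,4\rho+8\rho^2)\le6\rho$.

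It remains to show that $\kappa^2\le16(\zeta+1/d)$. Put $u=x^\top y/d$ and $w=\exp\{-(|x|^2+|y|^2)/(2d)\}$, so that $K(x,y)=we^u$. Define
\[
L(x,y)=w(e^u-1),\qquad M(x,y)=w(\cosh u-1).
\]
Then $L^2=2KM\le2M$ and $L-M=w\sinh u$. Since $|X_i'|=|X_i|$, the value of $g((X_1,X_1'),(X_2,X_2'))$ is unchanged if $K$ is replaced by $L$.

For the pair $(X_1,X_2)$, we have $\E L\ge\E M$. Indeed, $\E(wu^j)=d^{-j}\big|\E\{e^{-|X|^2/(2d)}X^{\otimes j}\}\big|^2\ge0$ for every $j$, and the series for $\sinh$ may be integrated termwise because $we^{|u|}\le1$.

For each of the three pairs that involve a primed vector, $u$ is distributed as $s\tau$ given $X_1,X_2$. Here $s=|X_1||X_2|/d$, and $\tau$ is one coordinate of an independent uniform unit vector. As $\tau$ is symmetric, $\E L=\E M=m$, with the same $m$ for all three pairs. Moreover, $w\le e^{-s}$ and $\cosh(s\tau)-1\le\tau^2(\cosh s-1)\le\tau^2e^s/2$, so $m\le\E\tau^2/2=1/(2d)$.

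It follows that $\zeta=\E L(X_1,X_2)-m\ge\E M(X_1,X_2)-m$. Bounding $g^2$ by four times the sum of the squares of its four terms, we get
\[
\kappa^2\le8\{\E M(X_1,X_2)+3m\}\le8(\zeta+4m)\le8\zeta+16/d.
\]
The bound on $R_n(c/n)$ follows from Lemma \ref{lem:level} and $\P\{p_n\ge\alpha\}\le\E p_n/\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
We use the central limit theorem in a separable Hilbert space \citep[Chapter 10]{LT}: if $Y_i$ are i.i.d.\ and centred with $\E\|Y_1\|^2<\infty$, then $n^{-1/2}\sum_{i\le n}Y_i$ converges in law to a centred Gaussian element with the covariance of $Y_1$. By \eqref{eq:rep},
\begin{equation}\label{eq:scaled}
n\hat\zeta_n(\eps)=\frac n{n-1}\big\{\|n^{-1/2}S_\eps\|^2-A_n\big\},\qquad A_n=\frac1n\sum_{i=1}^n\|V_i\|^2 .
\end{equation}
Under $P_n$, we have $\E A_n\to\tr\Sigma_G$ and $\var(A_n)\le4/n$, so $A_n\to\tr\Sigma_G$ in probability.

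Let $V_i^G$ and $V_i^F$ be copies of $V_1$ under $G$ and $F$, and let $\xi_i$ be Bernoulli variables with mean $\eta_n$, all independent. Under $P_n$, we may take $V_i=V_i^G+\Delta_i$ with $\Delta_i=\xi_i(V_i^F-V_i^G)$. Here $\E\Delta_i=\eta_n\mu_F$ and $\E\|\Delta_i\|^2\le8\eta_n\to0$. So, in mean square,
\begin{equation}\label{eq:couple}
n^{-1/2}\sum_{i=1}^n\Delta_i\to b\mu_F\qquad\text{and}\qquad n^{-1/2}\sum_{i=1}^n\eps_i\Delta_i\to0 .
\end{equation}

(a) By \eqref{eq:couple} and the central limit theorem, $n^{-1/2}S\stackrel D\to\Gamma_G+b\mu_F$. Now \eqref{eq:scaled}, with all signs positive, gives the first claim.

To obtain the series, let $J$ map $h\in\Hs$ to the function $\langle v(\cdot),h\rangle$ in the $L^2$ space of the law of $(X,X')$ under $G$. Then $J^*J=\Sigma_G$, and $JJ^*$ is the integral operator with kernel $g$. Hence the vectors $f_k=\lambda_k^{-1/2}J^*\psi_k$ form an orthonormal basis of $(\ker\Sigma_G)^\perp$, with $\Sigma_Gf_k=\lambda_kf_k$ and $\langle v(\cdot),f_k\rangle=\sqrt{\lambda_k}\,\psi_k$. In particular, $\tr\Sigma_G=\sum\lambda_k$ and $\Gamma_G\stackrel D=\sum\sqrt{\lambda_k}\,Z_kf_k$. Since $\E_G\langle V_1,h\rangle^2=0$ for $h\in\ker\Sigma_G$, the vector $V_1$ lies in $(\ker\Sigma_G)^\perp$ almost surely under $G$. If $F$ is absolutely continuous with respect to $G$, the same is true under $F$. Then $\mu_F=\sum\sqrt{\lambda_k}\,(\E_F\psi_k)f_k$, and Parseval's identity gives the series.

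(b) Let $\eps'$ be an independent copy of $\eps$. The pairs $(\eps_iV_i^G,\eps_i'V_i^G)$ are i.i.d.\ and centred in $\Hs\oplus\Hs$, with block diagonal covariance $\Sigma_G\oplus\Sigma_G$. By the central limit theorem, \eqref{eq:scaled} and \eqref{eq:couple}, the pair $(n\hat\zeta_n(\eps),n\hat\zeta_n(\eps'))$ converges in law to two independent copies of $T=\|\Gamma_G\|^2-\tr\Sigma_G$. For a bounded continuous $h:\R\to\R$, put $H_n=\E\{h(n\hat\zeta_n(\eps))\mid\D\}$. Then
\[
\E H_n\to\E h(T),\qquad\E H_n^2=\E\{h(n\hat\zeta_n(\eps))\,h(n\hat\zeta_n(\eps'))\}\to\{\E h(T)\}^2 .
\]
So $H_n\to\E h(T)$ in probability, as required. Under a fixed $F$, the pairs $(\eps_iV_i,\eps_i'V_i)$ are themselves i.i.d.\ and centred with covariance $\Sigma_F\oplus\Sigma_F$, and $A_n\to\tr\Sigma_F$ in probability. The same argument then applies without the coupling.
\end{proof}

\end{document}
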